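# Optimal bubbling estimates and a one-bubble theorem for conformally invariant fully nonlinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Nguyen proved that a large solution of $f(\lambda(A^u))=1$ in a ball is close to a standard bubble near each of boundedly many points. We prove this with a rate and under weaker hypotheses. In their setting, a solution of height $M$ differs from a sum of bubbles by $O(M^{-1})$. For a class containing the $\sigma_k$-Yamabe equations with $2\le k\le n$, only one bubble can form, and the error is $O(M^{-(n+2)/(n-2)})$. For each of the standard concave operators we determine the optimal exponent.

## 1. Introduction

Let $n\ge3$. For a positive $C^2$ function $u$, put
$$w=u^{-2/(n-2)},\qquad A^u=A[w]=wD^2w-\tfrac12|\nabla w|^2I .$$
The eigenvalues $\lambda(A^u)$ are those of the Schouten tensor of $u^{4/(n-2)}dx^2$. We study positive $C^2$ solutions of the Möbius invariant equation
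$$f(\lambda(A^u))=1,\qquad \lambda(A^u)\in\Gamma. \tag{1}$$
Write $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We always assume the following ellipticity and normalization condition.

**(E)** $\Gamma\subset\mathbb R^n$ is open and symmetric, and $\Gamma+\Gamma_n\subset\Gamma$. The function $f\in C^1(\Gamma)$ is symmetric, $\partial_if>0$ for all $i$, and $f(\mathbf 2)=1$, where $\mathbf 2=(2,\dots,2)\in\Gamma$.

Then the bubbles
$$U_{p,\varepsilon}(x)=\Big(\frac{\varepsilon}{\varepsilon^2+|x-p|^2}\Big)^{(n-2)/2}$$
solve (1). Put $\mathcal K=\{\lambda\in\Gamma:f(\lambda)\ge1\}$.

### Known results

Li and Nguyen [LN1, Theorem 1.3] assume (E) together with
$$\Gamma\subset\Gamma_1\qquad\text{and}\qquad \inf_{\mathcal K}\sigma_1>0. \tag{2}$$
They show that a solution in $B_3$ with $\sup_{B_1}u$ large has boundedly many uniformly separated peaks $p_i$ of comparable heights. Given $\theta>0$, a sufficiently large solution is within relative error $\theta$ of a bubble in $B_{\delta(\theta)}(p_i)$. In the rest of $B_{3/2}$ it is comparable to $1/u(p_1)$. The proof gives no estimate of $\delta(\theta)$. To our knowledge this is the best description of large solutions of (1) in a domain for general $f$.

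For $f=\sigma_1/(2n)$ that theorem is due to Schoen, and refined error estimates are known; see [CL, Le]. We claim no novelty for the upper bounds in this semilinear case. For $\sigma_k$ with $k\ge n/2$, nonnegativity of the Ricci curvature restricts blow-up on closed manifolds [GV, LNW]. On backgrounds that are not conformally flat, the $\sigma_2$ equation can have two-bubble blow-up [DLW]. Chu, Li and Li [CLL] extended the Liouville theorem of [LL], and local gradient estimates, to cones not contained in $\Gamma_1$.

### New results

We replace (2) by the following condition, in which $0<\alpha<n$.

**(H$_\alpha$)** For some $\beta>0$, the set $\mathcal K$ contains no point $t(1+\alpha,-1,\dots,-1)$ or $t(-\beta,1,\dots,1)$ with $t>0$.

The inclusion $\Gamma\subset\Gamma_1$ alone implies (H$_{n-2}$). In general, (H$_\alpha$) does not force the scalar curvature to be positive.

**Theorem 1.** Assume (E) and (H$_\alpha$), and let $1<r_*<3$. There are $C,\delta>0$, depending only on $n,f,\Gamma,\alpha,r_*$, with the following property. If $u$ solves (1) in $B_3$ and $\sup_{B_1}u\ge C$, there are points $p_1,\dots,p_m\in B_{r_*+\delta}$, with $1\le m\le C$ and $M:=u(p_1)\ge\sup_{B_1}u$, for which (i)–(iii) hold. Here $\varepsilon_i=u(p_i)^{-2/(n-2)}$ and $U_i=U_{p_i,\varepsilon_i}$.

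(i) $|p_i-p_j|\ge4\delta$ for $i\ne j$, and $C^{-1}M\le u(p_i)\le CM$. The point $p_i$ is the only maximum point of $u$ in $B_\delta(p_i)$.

(ii) $C^{-1}M^{-1}\le u\le CM^{-1}$ in $B_{r_*}\setminus\bigcup_iB_\delta(p_i)$.

(iii) $|u/U_i-1|\le C(\varepsilon_i+|x-p_i|)^\alpha$ in $B_\delta(p_i)$.

In particular, if $\Gamma\subset\Gamma_1$, taking $\alpha=n-2$ gives
$$\Big\|u-\sum_iU_i\Big\|_{L^\infty(B_{r_*})}\le CM^{-1}. \tag{3}$$

Thus neither condition in (2) is needed, and one may take $\delta(\theta)=c\,\theta^{1/\alpha}$. Much more is true under the additional condition

**(S)** $\mathcal K$ contains no point $(t,0,\dots,0)$ with $t>0$.

This holds when $\Gamma=\Gamma_k$ for any $2\le k\le n$.

**Theorem 2.** Assume also (S), and let $0<\gamma<n$. After enlarging $C$, depending also on $\gamma$, we have $m=1$ in Theorem 1, and
$$|u/U_1-1|\le C\varepsilon_1^2\,(\varepsilon_1+|x-p_1|)^\gamma\qquad\text{in all of }B_{r_*}. \tag{4}$$
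In particular, taking $\gamma=n-2$,
$$\|u-U_1\|_{L^\infty(B_{r_*})}\le CM^{-\frac{n+2}{n-2}}. \tag{5}$$

By scaling, under these hypotheses a solution in $B_{3R}$ with $u(0)\ge1$ and $R$ large is within relative error $CR^{-2}$ of one bubble in $B_{2R}$. This strengthens the quantitative Liouville theorem of [LN1].

Theorems 1 and 2 use neither concavity nor homogeneity. Call a pair $(f,\Gamma)$ satisfying (E) *standard* if $\Gamma$ is a convex cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$, and $f\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ is concave and vanishes on $\partial\Gamma$.

**Theorem 3.** Suppose that either

(a) (E) and (H$_\alpha$) hold, $f$ is smooth near $\mathbf 2$, and $\nu=\frac{n+2}{n-2}$; or

(b) $(f,\Gamma)$ is standard, $(1,0,\dots,0)\in\Gamma$, and $\nu=1$.

Then there are $r_*\in(1,3)$, $c>0$, and solutions in $B_3$ with $m=1$ and arbitrarily large $M$, such that $\|u-U_1\|_{L^\infty(B_{r_*})}\ge cM^{-\nu}$.

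So for every standard pair the optimal exponent is $1$ if $(1,0,\dots,0)\in\Gamma$, and $\frac{n+2}{n-2}$ otherwise.

**Remark.** Theorem 1 fails for $\alpha=0$; compare the threshold for the Liouville theorem in [CLL]. Let $g$ be the convolution of $\max_i\lambda_i$ with a radial mollifier supported in the unit ball. Put $f_0=\sigma_1+(n-2)g$, $f=f_0/f_0(\mathbf 2)$ and $\Gamma=\mathbb R^n$. Then (E) and (H$_0$) hold. For $w=a\cosh x_1$ we have $\lambda(A[w])=(a^2+s,-s,\dots,-s)$ with $s\ge0$. Hence $w$ is a solution when $(n-1)a^2=f_0(\mathbf 2)$. The solutions $u$ corresponding to $k^{-1}w(kx)$ blow up along a hyperplane.

**Method.** Radial barriers bound $w$ from above. The key step, Lemma 4.2, turns an upper bound on the ratio of $w$ to a bubble into a lower bound of the same order. It replaces the energy estimates of [LN1].

## 2. Tools

From now on we assume (E) and (H$_\alpha$), and call $w$ a *solution* if $f(\lambda(A[w]))=1$. In these terms the bubbles are $b_{p,\varepsilon}=\varepsilon+|x-p|^2/\varepsilon$. Put $b=1+|x|^2$ and $\langle x\rangle=b^{1/2}$.

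If $w$ is a solution, so are $Lw(p+x/L)$ and
$$w^{\xi,\rho}(y)=\frac{|y-\xi|^2}{\rho^2}\,w\Big(\xi+\frac{\rho^2(y-\xi)}{|y-\xi|^2}\Big).$$
Direct calculation gives
$$b^{\xi,\rho}(y)-b(y)=\big(b(\xi)-\rho^2\big)\big(|y-\xi|^2/\rho^2-1\big). \tag{6}$$
For $q=\iota+|x|^2$ with $\iota\in\{0,1\}$, it also gives
$$A[qW]=W\,\mathcal H_qW+\big(2\iota W^2-\tfrac12q^2|\nabla W|^2\big)I, \tag{7}$$
where
$$\mathcal H_qW=q^2D^2W+q\big(\nabla q\otimes\nabla W+\nabla W\otimes\nabla q-(\nabla q\cdot\nabla W)I\big).$$

By (E), $\mathcal K+\overline{\Gamma_n}\subset\mathcal K$. So if a $C^2$ function $\Psi$ touches a solution from above, then $\lambda(A[\Psi])\in\mathcal K$ at that point. Every solution also satisfies
$$\lambda_{\min}(A[w])\le2\le\lambda_{\max}(A[w]). \tag{8}$$

The strong maximum principle and the Hopf lemma apply to the difference $z=w_1-w_2\ge0$ of two solutions. Indeed, $X\mapsto f(\lambda(X))$ is $C^1$ with positive definite derivative [Lw]. Hence, for distinct $X_1,X_2$ in a compact subset of its level set, $(X_1-X_2)/|X_1-X_2|$ stays away from the positive semidefinite cone. On compact sets it follows that $\mathcal M^-(D^2z)\le C(z+|\nabla z|)$ for some Pucci operator $\mathcal M^-$.

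The first lemma is the method of moving spheres, as in [LL].

**Lemma 2.1.** Let $B$ be a ball, $w\in C^2(\overline B)$ a solution, and $\overline B_{\rho_0}(\xi)\subset B$. Suppose $w^{\xi,\rho}>w$ on $\partial B$ for $0<\rho\le\rho_0$. Then $w^{\xi,\rho_0}\ge w$ in $B\setminus B_{\rho_0}(\xi)$, and
$$\partial_e\log w(\xi+\rho_0e)\le1/\rho_0\qquad\text{for all unit vectors }e .$$

*Proof.* For some $s_0>0$ and all $e$, the function $w(\xi+se)/s$ decreases on $(0,s_0]$. This gives $w^{\xi,\rho}\ge w$ in $B_{s_0}(\xi)\setminus B_\rho(\xi)$. For small $\rho$, outside $B_{s_0}(\xi)$ we have $w^{\xi,\rho}\ge s_0^2\rho^{-2}\min w>\max w$.

The set of $\rho\in(0,\rho_0]$ for which $w^{\xi,\rho}\ge w$ in $B\setminus B_\rho(\xi)$ is therefore nonempty, and it is closed. It is open by the strict boundary inequality, the strong maximum principle, and the Hopf lemma on $\partial B_\rho(\xi)$. Differentiating the inequality at $\partial B_{\rho_0}(\xi)$ gives the last assertion. ∎

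Write $\bar w(r)=\max_{\partial B_r}w$. The barriers in the next proof are radial solutions of degenerate equations, of the kind used in [LN2].

**Lemma 2.2.** If $w$ is a solution in $B_R$ and $0<s\le r<R$, then
$$\frac{\bar w(r)}{r^2}\le\big(1-(r/R)^\alpha\big)^{-2/\alpha}\,\frac{\bar w(s)}{s^2}.$$
Under (S), the first factor on the right can be omitted.

*Proof.* By approximating $R$ from below, assume $w\in C^2(\overline B_R)$. Put $\omega=(1-(|x|/R)^\alpha)^{-1}$ and $\Psi=|x|^2\omega^{2/\alpha}$. Then $|x|\Psi'=2\omega\Psi$ and $|x|\omega'=\alpha\omega(\omega-1)$. Therefore
$$\lambda(A[\Psi])=2\omega(\omega-1)\Psi^2|x|^{-2}\,(1+\alpha,-1,\dots,-1).$$
By (H$_\alpha$), no positive multiple of $\Psi$ touches $w$ from above in $\{s<|x|<R\}$. Since $w/\Psi\to0$ at $\partial B_R$, the maximum of $w/\Psi$ over $\{s\le|x|<R\}$ is attained on $\partial B_s$. This proves the inequality. Under (S) the argument applies to every $\alpha>0$, and we let $\alpha\to\infty$. ∎

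**Lemma 2.3.** Let $q=\iota+|x|^2$ as in (7), $r\ge1$, and $\kappa,\sigma\in(0,1]$. Suppose $qW$ is a solution with $W\le W_0$ in $\{r/2<|x|<(1+\kappa)r\}$. Suppose that $W\le W_0-N$, with $N\ge0$, on a ball of radius $\sigma r$ contained in $\{r\le|x|\le(1+\kappa/2)r\}$. Then
$$\max_{\partial B_r}W\le W_0-cN+C\iota(W_0-1)_+,$$
where $c,C>0$ depend only on $n,f,\Gamma,\kappa,\sigma$.

*Proof.* There is $\Lambda\ge n$ such that $\mathbf 2+t(-\Lambda,1,\dots,1)\notin\mathcal K$ for all $t>0$. For $t\le t_0$ small this holds with $\Lambda=n$, hence with any larger $\Lambda$, because $\nabla f(\mathbf 2)$ is a positive multiple of $(1,\dots,1)$. For $t\ge t_0$ and $\Lambda$ large, the vector lies below $(2+t)(-\beta,1,\dots,1)$.

Consequently $X=A[qW]-2I$ satisfies $\lambda_{\min}(X)\ge-\Lambda\lambda_{\max}(X)$. So $\mathcal M^+(X)\ge0$ for the Pucci operator with constants $1$ and $n\Lambda$. By (7),
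$$\mathcal M^+(\mathcal H_qW)\ge-C(\iota W^2-1)_+/W\ge-C\iota(W_0-1)_+ .$$
Thus $\zeta(z)=W_0-W(rz)\ge0$ satisfies
$$\mathcal M^-(D^2\zeta)\le C|\nabla\zeta|+C\iota(W_0-1)_+\quad\text{in }\{1/2<|z|<1+\kappa\}.$$
Apply the weak Harnack inequality [GT, Theorem 9.22] along a chain of balls. ∎

We use Savin's small perturbation theorem [Sa] in the $C^1$ form of Fan [Fa]; see also [LZ]. Savin's original theorem suffices if $f$ is $C^2$ near $\mathbf 2$.

> Let $G(X,p,s,z)$ be nondecreasing in $X$, with $G(0,0,0,z)=0$. On $\{|X|,|p|,|s|\le\rho\}\times B_1$, suppose that $G$ is $C^1$, uniformly elliptic and Lipschitz in $(p,s)$, and that $D_XG$ is uniformly continuous. There are $\delta',C>0$, depending only on $n$ and these data, with the following property. If the $C^{1/2}$ seminorm of $G$ in $z$ on this set is at most $\delta'$, then every solution of $G(D^2v,\nabla v,v,z)=0$ in $B_1$ with $|v|\le\delta'$ satisfies $\|v\|_{C^{2,1/2}(B_{1/2})}\le C$.

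To apply it, define
$$F(X)=\sup\{t:\lambda(X-tI)\in\mathcal K\}.$$
This function is finite and nondecreasing, and $F(X+tI)=F(X)+t$. Solutions satisfy $F(A[w])=0$. By the implicit function theorem, $F$ is $C^1$ near $2I$ with $DF(2I)=I/n$, and there $F=0$ is equivalent to $f=1$. Put
$$J\phi=\big(\langle x\rangle^2\phi,\ \langle x\rangle^3\nabla\phi,\ \langle x\rangle^4D^2\phi\big).$$

**Lemma 2.4.** For each $\theta>0$ there is $\theta'>0$ such that, if $R\ge8$ and $b(1+\phi)$ is a solution in $B_R$ with $R^2|\phi|\le\theta'$, then $|J\phi|\le\theta$ in $B_{R/2}$.

*Proof.* Fix $x_0\in B_{R/2}$ and put $s=\langle x_0\rangle$. Write $x=x_0+\tau sz$ and $\phi(x)=\tau^2s^{-2}v(z)$, with $\tau$ small. By (7),
$$A[b(1+\phi)]=2I+(1+\phi)(b/s^2)^2D^2v+\text{terms in }(v,\nabla v).$$
The last terms are polynomials vanishing at $(0,0)$, with uniformly bounded coefficients. All coefficients depend on $z$ only through $b/s^2$ and $\nabla b/s$, which are $C\tau$-Lipschitz.

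Truncate the dependence on $v$ for $|v|>1$. For a fixed small $\tau$, the equation $F(A[b(1+\phi)])=0$ then satisfies the hypotheses above, uniformly in $x_0$. Since $|v|\le\tau^{-2}\theta'$, the $C^{2,1/2}$ bound and interpolation prove the lemma. ∎

## 3. Large solutions contain a bubble

The next proof follows the Liouville argument of [LL, LN1]. Lemmas 2.2 and 2.3 take the place of superharmonicity.

**Lemma 3.1.** Let $w_k$ be solutions in $B_{R_k}$, with $R_k\to\infty$. Suppose $c_k>0$ and $c_kw_k\to w$ locally uniformly, where $w$ is positive and locally Lipschitz. Then either

- $c_k\to0$ and $\nabla\log w_k(0)\to0$; or
- $w_k$ converges locally uniformly to some $b_{p,\varepsilon}$.

*Proof.* By Lemma 2.2, for any choice of origin $\bar w(r)/r^2$ is nonincreasing. Its limit is $a=\limsup_{|y|\to\infty}w(y)/|y|^2<\infty$.

Suppose $a\rho_0^2<w(\xi)$. For large $L$,
$$\frac{(L-|\xi|)^2}{\rho_0^2}\min\Big\{w(z):|z-\xi|\le\frac{\rho_0^2}{L-|\xi|}\Big\}>\bar w(L).$$
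The same inequality holds for $c_kw_k$ when $k$ is large. So Lemma 2.1 applies to $w_k$ in $B_L$.

If $a=0$, this works for every $\rho_0$, locally uniformly in $\xi$. Then $\nabla\log w_k\to0$ locally uniformly, and $w$ is constant.

If $a>0$, divide $c_k$ by $a$ so that $a=1$. Let $k\to\infty$, then $L\to\infty$, then $\rho_0^2\uparrow w(\xi)$. This gives $w\le w^{\xi,\rho}$ outside $B_\rho(\xi)$ for $\rho^2=w(\xi)$. If $w$ is differentiable at $\xi$, expansion at infinity yields
$$w(y)\le|y|^2+(\nabla w(\xi)-2\xi)\cdot y+o(|y|).$$
Suppose $\nabla w(\xi)-2\xi$ takes two different values. After a translation we obtain
$$w(y)\le|y|^2-|V\cdot y|+o(|y|)\qquad\text{for some }V\ne0 .$$
For $\iota=0$, Lemma 2.3 is homogeneous in $(W,W_0,N)$, so it passes to the limit $W=w/|y|^2$. Apply it with $\kappa=1$, $W_0=1+o(1/r)$ and $N=|V|/(4r)$. It gives $\bar w(r)/r^2<1$ for large $r$. This contradicts $\bar w(r)/r^2\ge a=1$. Hence $\nabla w(\xi)-2\xi$ is constant almost everywhere.

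In both cases $w=a|x-p|^2+a'$ with $a'>0$, and $A[w]=2aa'I$. The functions $w\pm\tau|x|^2$, shifted by constants tending to zero, touch $c_kw_k$ from above and from below at points tending to $0$. Use (8) and $A[c_kw_k]=c_k^2A[w_k]$ at these points, and let $\tau\to0$. We get $c_k^2\to aa'$, which gives the two alternatives. ∎

Call a critical point $p$ of $w$ an *$\eta$-peak* if, with $\varepsilon=w(p)$, the ball $B_{\varepsilon/\eta}(p)$ lies in the domain and $|w/b_{p,\varepsilon}-1|\le\eta$ there. Put $\mu_w=(1+|\nabla w|)/w$.

**Lemma 3.2.** For each $\eta>0$ there is $K$ such that every solution in $B_s(x)$ with $s\mu_w(x)\ge K$ has an $\eta$-peak $p$ with $B_{w(p)/\eta}(p)\subset B_s(x)$.

*Proof.* Otherwise, after scaling, there are solutions $w_k$ in $B_2$ without $\eta$-peaks such that $\mu_{w_k}(0)\to\infty$. Let $y_k$ maximize $(1-|y|)\mu_{w_k}(y)$ on $\overline B_1$. Put $L_k=\mu_{w_k}(y_k)$ and $v_k(x)=L_kw_k(y_k+x/L_k)$. Then $\mu_{v_k}(0)=1$, and $\mu_{v_k}\le2$ on balls of radius $L_k(1-|y_k|)/2\to\infty$.

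A subsequence satisfies the hypotheses of Lemma 3.1 with $c_k=1/v_k(0)$. Since $c_k+|\nabla\log v_k(0)|=1$, it converges to a bubble. For large $k$, a minimum point of $v_k$ near the centre of that bubble is an $\eta$-peak, a contradiction. ∎

## 4. Analysis of one bubble

In this section $w=bW=b(1+\phi)$ is a solution.

**Lemma 4.1.** If $w\in C^2(\overline B_r)$, $r\ge4$, and $|\phi|\le E$ in $B_4$ with $0<E\le1/24$, then $\max_{\partial B_r}\phi\ge-7E$.

*Proof.* Suppose not, and put $\rho_0^2=1+6E$. For $\rho\le\rho_0$, on $\partial B_r$ we have
$$w^{0,\rho}\ge(1-E)(r^2/\rho^2+\rho^2)\ge(1-E)b/\rho_0^2\ge(1-7E)b>w .$$
Lemma 2.1, evaluated at $|y|=2$, gives
$$5(1-E)\le(1+E)(4/\rho_0^2+\rho_0^2)\le(1+E)(5-12E),$$
which is false. ∎

**Lemma 4.2.** For $0<\kappa\le1$ there are $E_0,C_1>0$ with the following property. Suppose $R\ge8$, $0<E\le E_0$, and
$$\phi\le E\ \text{ in }B_R,\qquad \phi\ge-E\ \text{ in }B_4 .$$
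Then $\phi\ge-C_1E$ in $B_{R/(1+\kappa)}$.

*Proof.* Put $N=C_1E$ with $C_1>1$. By the choice of $E_0$, we may take $N$ as small as we wish. If the conclusion fails, there are $r\in(4,R/(1+\kappa))$ and $x_0\in\partial B_r$ such that
$$W\ge1-N\ \text{ in }\overline B_r,\qquad W(x_0)=1-N .$$
We show that $N\le CE$ with $C$ independent of $C_1$. This is a contradiction if $C_1$ is large.

Put $\theta=18N/\kappa$. For $|x-x_0|\le\sigma r$ and unit vectors $e$ with $|e-x_0/r|\le\sigma$, set
$$\rho=\frac{(1-\theta)b(x)}{2x\cdot e},\qquad \xi=x-\rho e .$$
Then $b(\xi)-\rho^2=\theta b(x)$. When $x=x_0$, $e=x_0/r$ and $\theta=0$, we have $\rho=(1+r^2)/(2r)$ and $|\xi|+\rho=r$. So, for $\sigma$ and $N$ small in terms of $\kappa$,
$$r/3\le\rho\le2r/3,\qquad |\xi|+\rho\le(1+\kappa/10)r,\qquad |x|\ge2r/3 .$$

Let $|y|=(1+\kappa)r$ and $\rho'\le\rho$. Then $|y-\xi|\ge(1+\kappa)\rho$. The reflection of $y$ in $\partial B_{\rho'}(\xi)$ thus has modulus at most
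$$|\xi|+\frac{\rho}{1+\kappa}\le\Big(1+\frac\kappa{10}-\frac\kappa6\Big)r<r .$$
Using (6) and $b(y)\le9b(x)$, we find
$$w^{\xi,\rho'}(y)\ge(1-N)\big(b(y)+2\kappa\theta b(x)\big)\ge(1-N)(1+4N)b(y)>w(y).$$
Lemma 2.1 gives $\partial_e\log w(x)\le1/\rho$. Since $\partial_e\log b(x)=(1-\theta)/\rho$, we obtain
$$\partial_e\log W(x)\le\frac\theta\rho\le\frac{54N}{\kappa r}.$$

Integrate this along the segments $x_0+se$ with $0\le s\le r\min(\sigma,\kappa/108)$. On the truncated cone they fill,
$$W\le(1-N)e^{N/2}\le1-N/4 .$$
This cone lies in $\{r\le|x|\le(1+\kappa/2)r\}$ and contains a ball of radius $c(\kappa)r$. Lemma 4.1, and Lemma 2.3 with $W_0=1+E$, now give
$$1-7E\le\max_{\partial B_r}W\le1+CE-cN .$$
Hence $N\le CE$. ∎

We fix the choice of bubble by requiring
$$\phi(x_*)=0\quad\text{and}\quad\nabla\phi(x_*)=0\qquad\text{for some }|x_*|\le1. \tag{9}$$
By (7), the linearization of $nF(A[b(1+\phi)])$ at $\phi=0$ is
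$$\mathcal L\phi=b^2\Delta\phi-(n-2)b\nabla b\cdot\nabla\phi+4n\phi .$$
Under stereographic projection, $\mathcal L=4(\Delta_{S^n}+n)$. The next proof adapts a weighted blow-up argument familiar from the semilinear theory [CL].

**Lemma 4.3.** For $0<\gamma<n$ there are $\theta_0,C>0$ with the following property. If $R\ge8$, (9) holds, and $\Sigma=\sup_{B_R}|\phi|\le\theta_0R^{-2}$, then
$$|\phi|\le C\Sigma\,(\langle x\rangle/R)^\gamma\qquad\text{in }B_R .$$

*Proof.* We may assume $n-1<\gamma<n$. If the lemma fails, there is a sequence with $R_k^2\Sigma_k\to0$ and
$$\Lambda_k:=\sup_{B_{R_k}}\langle x\rangle^{-\gamma}|\phi_k|>k\Sigma_kR_k^{-\gamma}.$$
Choose $x_k$ at which at least half of this supremum is attained. Then $\langle x_k\rangle/R_k\to0$.

By Lemma 2.4, $J\phi_k\to0$ uniformly in $B_{R_k/2}$. By (7) and the differentiability of $F$ at $2I$,
$$|\mathcal L\phi_k|\le o(1)\,|J\phi_k|\qquad\text{in }B_{R_k/2}.$$
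On each ball of radius comparable to $\langle x\rangle$, after scaling, this is a linear equation whose coefficients differ by $o(1)$ from those of $b^{-1}\mathcal L$. Interior $W^{2,p}$ estimates therefore give subsequential $C^1_{\rm loc}$ convergence in both of the following cases.

*Case 1: $|x_k|\to\infty$.* The functions $\phi_k(|x_k|z)/(\Lambda_k|x_k|^\gamma)$ converge in $\mathbb R^n\setminus\{0\}$ to some $\Phi\not\equiv0$. The limit equation says that $|z|^{2-n}\Phi$ is harmonic. This function is bounded by $|z|^{\gamma+2-n}$, and the exponent is not an integer. Expansion in spherical harmonics gives $\Phi\equiv0$, a contradiction.

*Case 2: $x_k$ is bounded.* Then $\phi_k/\Lambda_k\to\Phi\not\equiv0$, where $\mathcal L\Phi=0$, $|\Phi|\le\langle x\rangle^\gamma$, and $\Phi$ satisfies (9). Expand $\Phi$ in spherical harmonics on $S^{n-1}$.

In degree $j$, the radial equation has exponents $n-2+j$ and $-j$ at infinity. For $j\ge2$ the growth bound excludes the first. That component is then bounded, so it extends to a solution of $(\Delta_{S^n}+n)\Phi_j=0$ on $S^n$. Such solutions are combinations of $(1-|x|^2)/b$ and $x_i/b$, so $\Phi_j=0$.

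In degrees $0$ and $1$, these same functions span the solutions regular at the origin. Thus $\Phi$ is the restriction of a linear function to $S^n$. By (9) it vanishes, a contradiction. ∎

**Proposition 4.4.** Let $w=b(1+\phi)$ be a solution in $B_R$ satisfying (9), with $R\ge1/\eta_0$ and $|\phi|\le\eta_0$ in $B_{1/\eta_0}$. If $\eta_0$ is small enough, the following hold.

(a) $|\phi|\le C(\langle x\rangle/R)^\alpha$ in $B_{\delta_0R}$.

(b) Under (S), for $0<\gamma<n$ and $0<\kappa\le1$, we have $|\phi|\le CR^{-2}(\langle x\rangle/R)^\gamma$ in $B_{R/(1+\kappa)}$.

The positive constants $\eta_0,\delta_0,C$ depend only on $n,f,\Gamma,\alpha$, and in (b) also on $\gamma,\kappa$.

*Proof.* In (a), put $\gamma=\alpha$ and $T=R^{\alpha/(\alpha+2)}$, so that $(T/R)^\alpha=T^{-2}$. In (b), put $T=R/2$. Set
$$\eta=\sup_{B_{20}}|\phi|,\qquad E=\eta+T^{-2}.$$
By decreasing $\eta_0$, we can make $E$ as small as we wish and ensure $T\le R/2$.

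Let $P(r)=\max_{\partial B_r}W$. Lemma 2.2 gives
$$P(r)\le(1+s^{-2})\big(1+C(r/R)^\alpha\big)P(s)\qquad(s\le r\le R/2). \tag{10}$$
In (b) the middle factor is absent, and any $r<R$ is allowed. Taking $s=20$ shows that $\phi\le1/2$ in $\overline B_T$.

**Step 1: $\phi\le CE$ in $B_T$.** Put $d=1/T$ and $v=w^{0,1}$, so that $v(y)=b(y)W(y/|y|^2)$. We work on the annulus $d\le s=|y|\le1/20$, where $v\le2$. Lemma 2.2 with radii $T/2$ and $T$ gives
$$\bar v(d)-\bar v(2d)\le C_2d^2. \tag{11}$$

Since $n\ge3$, the entries of $Z=(0.8,-0.45,\dots,-0.45)$ have negative sum. Fix $\tau>0$ such that $f(\mathbf 2+tZ)<1$ for $0<t\le2\tau$. Then fix $L\ge2$ with $\tau L/6-3>C_2$. We may assume $a:=Ld\le1/20$. Define
$$h(s)=\tau a^{5/2}(s+a)^{-1/2},\qquad c=\max_{d\le|y|\le1/20}\frac{v-b-h}{1-s^2}<1 .$$
We claim that $c\le2\eta$. Suppose not. The function
$$\Psi=b+c(1-s^2)+h$$
touches $v$ from above. It cannot do so on $s=1/20$, where $\phi\le\eta$. If it touches on $s=d$, then
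$$\bar v(d)-\bar v(2d)\ge h(d)-h(2d)-3d^2\ge(\tau L/6-3)d^2,$$
contrary to (11).

So the touching point is interior. Since $0<c<1$ and $h-sh'\le\frac32h$,
$$A[\Psi]=2(1-c^2)I+\Psi D^2h+\big(2(1-c)(h-sh')-\tfrac12h'^2\big)I\le2I+\Psi D^2h+3hI .$$
Put $t=\Psi h/(s+a)^2$. At the touching point $1\le\Psi\le2$, so $0<t\le2\tau$ and $3h\le0.03\,t$. The radial eigenvalue of $\Psi D^2h$ is $3t/4$, and the others are at most $-t/2$. Hence $\lambda(A[\Psi])\le\mathbf 2+tZ$, which is not in $\mathcal K$. This contradiction proves the claim.

Since $h\le\tau L^2T^{-2}$, Step 1 follows.

**Step 2: the estimate in $B_{T/2}$.** Lemma 4.2 with $\kappa=1$ gives $|\phi|\le C_3E$ in $B_{T/2}$. Fix $\theta\in(0,1/2]$ with $C_3\theta^2\le\theta_0$, and put $R_1=\theta E^{-1/2}\le T/2$. Lemma 4.3 applies in $B_{R_1}$. Together with the bound $C_3E$ outside $B_{R_1}$, it gives
$$|\phi|\le CE^{1+\gamma/2}\langle x\rangle^\gamma\qquad\text{in }B_{T/2}.$$
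In particular $\eta\le CE^{1+\gamma/2}\le E/2$, so $E\le2T^{-2}$. Therefore $|\phi|\le CT^{-2-\gamma}\langle x\rangle^\gamma$ in $B_{T/2}$. In both cases this is the desired estimate there.

**Step 3: the remaining region.** In (a), let $T\le r\le2\delta_0R$. Steps 1 and 2, and (10) with $s=T$, give $\phi\le C(r/R)^\alpha$ in $B_r$. Also $\eta\le(r/R)^\alpha$. For small $\delta_0$, Lemma 4.2 gives $|\phi|\le C(r/R)^\alpha$ in $\overline B_{r/2}$. Take $r=2|x|$.

In (b), (10) gives $\phi\le CR^{-2}$ in all of $B_R$, and $\eta\le CR^{-2}$. Lemma 4.2 gives $|\phi|\le CR^{-2}$ in $B_{R/(1+\kappa)}$. This is the desired estimate for $|x|\ge T/2=R/4$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Put $\ell=(3-r_*)/3$. For $\eta\le\eta_0$, let $\mathcal P$ be the set of $\eta$-peaks $p\in B_{r_*+2\ell}$ with $\varepsilon=w(p)\le\eta\ell$. Apply Proposition 4.4(a) to $\varepsilon^{-1}w(p+\varepsilon x)$ with $R=\ell/\varepsilon$. It gives
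$$|w/b_{p,\varepsilon}-1|\le C(\varepsilon+|x-p|)^\alpha\qquad\text{in }B_{\delta_0\ell}(p), \tag{12}$$
with $C$ independent of $\eta$.

Choose $\delta\le\min(\delta_0\ell/4,\ell/5)$ with $C(5\delta)^\alpha\le1/2$. Then choose $\eta\le\delta/\ell$ so small that, by Lemma 2.4, $w$ is strictly convex on $\overline B_\varepsilon(p)$ for each $p\in\mathcal P$.

For $\varepsilon<|x-p|<4\delta$, (12) gives $w\ge b_{p,\varepsilon}/2>\varepsilon$. So $p$ is the only minimum point of $w$ in $B_{4\delta}(p)$. Distinct points of $\mathcal P$ are therefore at least $4\delta$ apart, and their number is bounded. By Lemma 3.2,
$$\mu_w\le K/\delta\qquad\text{in }B_{r_*+\ell}\setminus\bigcup_{p\in\mathcal P}B_\delta(p). \tag{13}$$

Let $p_1,\dots,p_m$ be the points of $\mathcal P$ in $B_{r_*+\delta}$. If $\sup_{B_1}u$ is large, (13) forces a maximum point of $u$ on $\overline B_1$ to lie in some $B_\delta(p_i)$. Number the points so that $i=1$. Then $u(p_1)\ge\sup_{B_1}u$ and $|p_1|\le2$.

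Let $\Omega=\overline B_{r_*+2\delta}\setminus\bigcup_{p\in\mathcal P}B_\delta(p)$. Join two points of $\Omega$ by a segment, and replace each chord of a removed ball by a shortest arc of its boundary. The resulting path has bounded length and lies where (13) holds. Hence $\sup_\Omega w\le C\inf_\Omega w$.

On $\partial B_\delta(p_i)\subset\Omega$, (12) shows that $w$ is comparable to $1/\varepsilon_i$. This completes (i) and proves (ii). Statement (iii) is (12), written in terms of $u$. Finally, (3) follows from (i)–(iii) and the bound $U_i\le CM^{-1}(\varepsilon_i+|x-p_i|)^{2-n}$. ∎

### Proof of Theorem 2

Put $\varepsilon=\varepsilon_1$ and $z=(x-p_1)/\varepsilon$, and write the rescaled solution as $b(1+\phi)$. Then $\phi$ and $\nabla\phi$ vanish at $z=0$. By (12), $\phi\to0$ on bounded sets as $\varepsilon\to0$, uniformly in the solution.

Under stereographic projection, the complement of the rescaled ball $B_3$ is a spherical cap. It contains $\infty$, and its radius is comparable to $\varepsilon$. Rotate $S^n$ through an angle $O(\varepsilon)$ so that the cap is centred at $\infty$. This Möbius transformation preserves $b$.

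In the new coordinate $z'$, the domain is $B_R$ with $R$ comparable to $1/\varepsilon$. Condition (9) holds with $|x_*|=O(\varepsilon)$. For small $\varepsilon$, all hypotheses of Proposition 4.4(b) are satisfied.

The map $x\mapsto z'$ is an isometry between the Poincaré metrics of $B_3$ and $B_R$, and it takes $p_1$ to $x_*$. So it maps $B_{r_*+\delta}$ into $B_{R/(1+\kappa)}$ for a fixed $\kappa>0$.

For a point outside a cap, the distance to any point of the cap is at most twice the distance to its centre. Since $\langle z\rangle^{-1}$ is half the chordal distance to $\infty$, this gives $\langle z'\rangle\le2\langle z\rangle$.

Proposition 4.4(b) now yields (4), even in $B_{r_*+\delta}$, and (5) follows. A second point $p_2$ would satisfy $u(p_2)\le2U_1(p_2)\le C/M$. For large $M$ this contradicts Theorem 1(i). Thus $m=1$. ∎

## 6. Proof of Theorem 3

In case (b), $F$ is smooth, concave and uniformly elliptic on all symmetric matrices, and $F=0$ is equivalent to $f=1$. Smoothness follows from $f(\lambda(X-F(X)I))=1$, and concavity from the convexity of $\mathcal K$. For uniform ellipticity, note that $f$ is concave and positive on $\Gamma$, so $\nabla f\cdot V\ge0$ for all $V\in\Gamma$. Taking $V=e_i-c(1,\dots,1)$ gives $\partial_if\ge c\sum_j\partial_jf$.

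Let $Y=2x_1x_2/|x|^2$, which has range $[-1,1]$. For large $R$ and $t\ge0$, we seek an even function $\phi\in C^{2,1/2}(\overline B_R)$ such that
$$b(1+\phi)\text{ is a solution},\qquad\phi(0)=0,\qquad\phi-tY\text{ is constant on }\partial B_R. \tag{14}$$

**Step 1: if $R$ is large and $\Sigma=\sup|\phi|\le\delta_1$ is small, then $\Sigma\le Ct$.**

Assume $\Sigma>0$. Evenness gives (9). Apply Lemma 4.3 with $\gamma=1$ in $B_{R_1}$, where $R_1=\min(R,\sqrt{\theta_0/\Sigma})$. It gives $|\phi|\le E:=C\Sigma/R_1$ in $B_4$. By Lemma 4.1, $\max_{\partial B_R}\phi\ge-7E$.

We claim that also $\min_{\partial B_R}\phi\le8E$. Otherwise, by (6), for $1-6E\le\rho^2\le2$ we have
$$w^{0,\rho}\le\frac{1+E}{1-6E}\,b<w\qquad\text{on }\partial B_R .$$
For $\rho^2=2$ we have $w^{0,\rho}\le w$ in $B_R\setminus B_\rho$. Indeed, in $B_2\setminus B_\rho$ the difference is $C^1$-close to $1-|y|^2/2$ by Lemma 2.4, and it vanishes on $\partial B_\rho$. Outside $B_2$ we use $b^{0,\rho}\le\frac45b$ and $\Sigma\le\delta_1$.

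The continuity argument of Lemma 2.1 preserves the inequality $w^{0,\rho}\le w$ down to $\rho^2=1-6E$. At $|y|=2$ it gives $(1-E)(5+18E)\le5(1+E)$, which is false. This proves the claim.

Thus $|\phi|\le2t+8E$ on the boundary of $B_R\setminus B_4$. On this annulus, $\partial_\varepsilon\log b_{0,\varepsilon}$ lies between two negative constants for $\frac12\le\varepsilon\le2$. Slide the solutions $b_{0,\varepsilon}$ towards $w$ from above and from below. The strong maximum principle gives
$$\Sigma\le C(t+E)\le Ct+C\Sigma/R_1 .$$
For large $R$ and small $\delta_1$, the last term is absorbed.

**Step 2: existence.** Put $t_R=\tau R^{-2}$ in case (a) and $t_R=\tau$ in case (b), where $\tau>0$ is small and independent of $R$. Let $\mathcal O$ be the set of even $\phi\in C^{2,1/2}(\overline B_R)$ with $\sup|\phi|<\delta_1$. In case (a), require also $\sup|J\phi|<\theta$ for a small fixed $\theta$.

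We first show that the solutions of (14) in $\mathcal O$ with $0\le t\le t_R$ form a compact subset of $\mathcal O$. By Step 1, they satisfy $\sup|\phi|\le\delta_1/2$.

In case (a), let $\|\cdot\|_*$ be the $C^{2,1/2}$ norm for the metric $b^{-1}dx^2$. In this metric the domains $B_R$ have uniformly bounded geometry, and $b^{-1}\mathcal L$ is uniformly elliptic with uniformly smooth coefficients. By (7), the equation reads $\mathcal L\phi=Q(x,J\phi)$, where $Q$ is uniformly smooth and vanishes to second order at $J\phi=0$. The Schauder estimate gives
$$\|\phi\|_*\le C(\Sigma+t)+C\theta\|\phi\|_* .$$
For small $\theta$ we obtain
$$\|\phi\|_*\le Ct. \tag{15}$$
Hence $|J\phi|\le CR^2t\le\theta/2$ if $\tau$ is small. Higher Schauder estimates give compactness.

In case (b), the equation is $F(wD^2w)=\frac12|\nabla w|^2$. For fixed $R$ it is uniformly elliptic with quadratic gradient growth. The estimates under natural structure conditions [Tr] bound $w$ in $C^1(\overline B_R)$. Now regard the equation as $F(a(x)D^2w)=g(x)$. The global $C^{1,\theta}$ and $C^{2,\theta}$ estimates for concave uniformly elliptic equations [CC, SS], followed by Schauder estimates, bound $w$ in $C^3(\overline B_R)$. This gives compactness.

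The map
$$\phi\mapsto\big(F(A[b(1+\phi)]),\ \phi|_{\partial B_R}\bmod\mathbb R,\ \phi(0)\big)$$
from $\mathcal O$ to the corresponding spaces of even functions is smooth and Fredholm of index zero. By Step 1, the only solution for $t=0$ is $\phi=0$.

The derivative at $0$ is injective. Indeed, let $\psi$ be in its kernel. Its components of degree $j\ge2$ vanish on $\partial B_R$. If nonzero, their extensions by zero would have Rayleigh quotient $n$ on $S^n$. This is impossible, since they are orthogonal to the constants and the linear functions. The component of degree one vanishes by evenness. The radial component is a multiple of $(1-|x|^2)/b$, and vanishes because $\psi(0)=0$.

Fredholm maps are locally proper. So Smale's mod 2 degree [Sm] is defined on a neighbourhood of the compact solution set, and it is constant for $0\le t\le t_R$. It equals $1$ at $t=0$. Hence (14) has a solution in $\mathcal O$ for $t=t_R$.

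**Step 3: the lower bound.** Put $v(z)=\phi(Rz)/t_R$. This function is uniformly bounded, and $v-Y$ is constant on $\partial B_1$. With $C$ independent of $R$,
$$|v(z)-v(z/|z|)|\le C(1-|z|)\qquad\text{for }\tfrac12\le|z|\le1 .$$
In case (a) this follows from (15). In case (b), (7) gives $|a^{ij}v_{ij}|\le C(1+|\nabla v|^2)$ with uniformly elliptic $a^{ij}$, and the standard boundary barrier applies [GT, §14.1].

Since $Y$ has oscillation $2$, there is a fixed $r_*\in(1,3)$ such that $|\phi|\ge t_R/2$ somewhere on $|x|=r_*R/3$.

Put $\varepsilon=3/R$, and let $u$ be the solution in $B_3$ corresponding to $\varepsilon w(x/\varepsilon)$. The function $\phi$ is uniformly small, and by Lemma 2.4 it is small in $C^2(B_4)$. So $u$ is comparable to $U_{0,\varepsilon}$ and has its only maximum at $0$. For large $R$, Theorem 1(i) then forces $m=1$, $p_1=0$ and $M=\varepsilon^{-(n-2)/2}$. At the point found above,
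$$|u-U_1|\ge c\,t_R\,M^{-1}.$$
In case (a), $t_R$ is a fixed multiple of $M^{-4/(n-2)}$. In case (b), it is a fixed constant. This proves Theorem 3. ∎
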